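\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}

\title{Vector Manifestation with an Arbitrary Tower of Vector Mesons\\
in Hot and/or Dense Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The vector manifestation (VM) of chiral symmetry has been formulated at one
loop with one or two multiplets of spin-one mesons. I extend it to any number
of multiplets. If the bare vector and axial-vector correlators agree to accuracy
$\epsilon$ near the matching scale $\Lambda$ and the bare pion decay constant stays
non-zero, the bare $\rho$ mass is $O(\Lambda/\ln(1/\epsilon))$. This holds even
for an infinite tower, and the rate is optimal. I obtain the Wilsonian
renormalization group equations for a general theory space in closed form.
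For non-negative link couplings, they preserve the equality of the correlators
if and only if a site separating the two chiral groups has zero gauge coupling.
An enhanced symmetry then protects the equality to all loop orders, at any
temperature and density. The $a_1$ need not become massless together with the $\rho$.
\end{abstract}

\section{Introduction}

How hadron masses respond to the restoration of chiral symmetry is a central
question for hot and dense QCD. The vector mesons are of special interest,
because they are seen in dilepton spectra and their masses were conjectured
to drop with the quark condensate~\cite{BR}. Symmetry alone requires only that
chiral partners become degenerate~\cite{Lee}, so a vanishing mass needs a
dynamical argument.

The vector manifestation (VM)~\cite{HY:VM,HY:PRep} supplies such an argument
within the hidden local symmetry (HLS) theory~\cite{BKUYY}. It was formulated in
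hot matter in Refs.~\cite{HS:VMT,HS:VD} and in dense matter in Ref.~\cite{HKR},
and is summarized by Harada in Ref.~\cite{Harada}. The bare theory of $\pi$ and $\rho$
is matched to QCD at a scale $\Lambda$. Equality of the vector and axial-vector
correlators forces $(g,a)\to(0,1)$. This point is stable under the one-loop
renormalization group equations (RGEs), and the one-loop $\rho$ mass vanishes there.

The closest later works are those of Harada and Sasaki~\cite{HS:GHLS} and of
Hidaka, Morimatsu and Ohtani~\cite{HMO}. They added the axial-vector multiplet
$A_1$ and found that it becomes massless together with $\rho$, unless it is
removed from the theory altogether. A dilaton was recently added to the theory
with one multiplet~\cite{LW}. These analyses are at one loop and have at most
two hidden gauge groups. Deconstructed and holographic descriptions of QCD
contain a whole tower of such groups~\cite{SS}, which has been related to the HLS by
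integrating out all but the lowest member~\cite{HMY}. The original argument compares
the poles of the two correlators, and it gives no control over a large tower:
many massive poles can imitate a massless one on a finite range of momenta.

In this paper I keep the whole tower. I show that the $\rho$ mass must still
drop, and find the optimal rate. I then determine the conditions that replace
$(g,a)=(0,1)$ and show that they are protected to all orders. As in the works
above, the framework is the Wilsonian matching of a hadronic theory at a continuous
transition in the chiral limit. I do not address whether QCD satisfies this premise.

Section~\ref{sec:EFT} introduces the theory, derives its RGEs and sets up the matching.
The bound on the $\rho$ mass is proved in section~\ref{sec:bound}, and the VM
conditions are derived in section~\ref{sec:cond}. Loop effects in hot and in dense
matter are treated in sections~\ref{sec:T} and \ref{sec:mu}.
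Section~\ref{sec:SD} contains a summary and discussions.

\section{Effective Field Theory}
\label{sec:EFT}

In this section I write down the general HLS theory with $K$ spin-one multiplets
(subsection~\ref{ssec:HLS}), derive its RGEs (subsection~\ref{ssec:RGE}) and give
the correlators used in the matching (subsection~\ref{ssec:WM}).

\subsection{Hidden Local Symmetry}
\label{ssec:HLS}

Consider $K+2$ sites $i={\rm L},1,\dots,K,{\rm R}$. Each carries an ${\rm SU}(N_f)$
matrix $\xi_i$ and a gauge field $V_{i\mu}$. The fields $V_{\rm L,R}$ are the
external chiral sources, and $V_1,\dots,V_K$ are dynamical. The combinations
$A_{i\mu}=\xi_i^\dagger(V_{i\mu}+i\partial_\mu)\xi_i$ are invariant under the gauge
transformations $\xi_i\to h_i\xi_i$. A common local right multiplication of all the
$\xi_i$ is a redundancy, under which the differences $A_i-A_j$ are covariant.
The general leading-order Lagrangian is
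\begin{equation}
{\cal L}_{(2)}=\sum_{i<j}c_{ij}\,\tr(A_{i\mu}-A_{j\mu})^2
-\sum_{k=1}^K\frac{1}{2g_k^2}\,\tr V_{k\mu\nu}V_k^{\mu\nu}\ .
\label{L}
\end{equation}
Parity exchanges L and R and permutes the hidden sites, preserving $c_{ij}=c_{ji}$
and $g_k$. I set $g_{\rm L}=g_{\rm R}=0$. The usual HLS is the case $K=1$, with
\begin{equation}
c_{{\rm L}1}=c_{1{\rm R}}=\tfrac12 aF_\pi^2\ ,\qquad
c_{\rm LR}=\tfrac14(1-a)F_\pi^2\ .
\label{K1}
\end{equation}
The open moose~\cite{SS} is the chain ${\rm L}-1-\cdots-K-{\rm R}$.
Couplings beyond nearest neighbors have been considered in
Refs.~\cite{KT,DRV}.

I call a pair with $c_{ij}\neq0$ a link. A site $z$ \emph{separates} two other
sites if every path of links between them passes through $z$.
With $e_i$ the unit vectors and $e_{ij}=e_i-e_j$, define
\begin{equation}
W=\sum_{i<j}c_{ij}\,e_{ij}e_{ij}^T\ ,\qquad
\langle x,y\rangle=x^TW^{-1}y\ ,\qquad
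r_{ij}=\langle e_{ij},e_{ij}\rangle\ .
\end{equation}
The matrix $W$ is the kinetic matrix of the scalars. It annihilates constant
vectors, and perturbation theory requires it to be positive definite on vectors
whose entries sum to zero. The inverse is taken on that space. If the $c_{ij}$ are
read as conductances, $r_{ij}$ is the resistance between $i$ and $j$.

\subsection{Renormalization Group Equations}
\label{ssec:RGE}

The scalars $\phi$ form a sigma model on ${\rm SU}(N_f)^{K+2}/{\rm SU}(N_f)$, a space
whose geometry has been studied in Ref.~\cite{CNN}. Its metric $\gamma$ equals
$W\otimes1$ at the origin. The Killing vectors $X_i^a$ of the sites satisfy
\begin{equation}
X_i^a\cdot X_j^b=W_{ij}\,{\rm Ad}(\xi_i\xi_j^\dagger)^{ab}\ ,
\label{XX}
\end{equation}
and $[X_i^a,X_j^b]=\delta_{ij}f^{abc}X_i^c$ up to a conventional sign.
For Killing vectors,
$2(\nabla_XY)\cdot Z=[X,Y]\cdot Z+[X,Z]\cdot Y+X\cdot[Y,Z]$.
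At the origin this gives
\begin{equation}
(\nabla_{X_j^b}X_i^a)\cdot X_k^c=-f^{abc}(t_i)_{jk}\ ,\qquad
(t_i)_{jk}=\tfrac12\left(\delta_{ij}W_{ik}+\delta_{ik}W_{ij}-\delta_{jk}W_{ij}\right).
\end{equation}
Equivalently,
\begin{equation}
t_i=\frac12\sum_l c_{il}\,e_{il}e_{il}^T\ .
\label{t}
\end{equation}
The matrix $q_i\equiv W^{-1}t_i$ gives the charges of the scalar multiplets under site $i$.

There are two divergent corrections to $\gamma$ at one loop. The first is the scalar
tadpole $\delta\gamma=-{\rm Ric}\int d^4k/[(2\pi)^4k^2]$~\cite{Friedan}. Following
Ref.~\cite{HY:PRep}, I keep this quadratic divergence and assign the value
$\Lambda^2/(4\pi)^2$ to the integral. The Ricci tensor follows from the Bochner identity
\[
{\rm Ric}(X,Y)=\nabla X\cdot\nabla Y-\tfrac12\nabla^2(X\cdot Y)\ .
\]
The Laplacian acts on ${\rm Ad}(\xi_i\xi_j^\dagger)$ at the origin as the adjoint
Casimir times $-r_{ij}$. Equation~(\ref{XX}) therefore yields
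\begin{equation}
{\rm Ric}(X_i^a,X_j^b)=N_f\,\delta^{ab}\left[\tr q_iq_j+\tfrac12r_{ij}W_{ij}\right].
\label{Ric}
\end{equation}

The second correction comes from the gauge bosons. Use the background Landau gauge
with a scalar background $\bar\phi(x)$, and let $v$ and $\eta$ be the gauge and scalar
fluctuations. The Euclidean Lagrangian contains $-v^A_\mu X_A\cdot\partial_\mu\phi$,
where $A=(k,a)$. With $\partial\cdot v=0$ and the antisymmetry of $\nabla X_A$, the
part linear in $\eta$ is
$-2v^A_\mu\,\eta^m\nabla_mX_{An}\,\partial_\mu\bar\phi^n$.
In the loop made of two such vertices, the transverse projector averages to $3/4$, so that
\begin{equation}
\delta\gamma=-3\sum_Ag_A^2\,(\nabla X_A)^T\nabla X_A\int\frac{d^4k}{(2\pi)^4k^4}\ .
\end{equation}
The vertex $v^Av^BX_A\cdot X_B$ adds no two-derivative divergence. One insertion gives a
constant by Eq.~(\ref{XX}), and the derivative terms from further insertions converge.

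Finally, $g_k$ runs as in a Yang--Mills theory with real adjoint scalars of charge
matrix $q_k$, whose one-loop coefficient is $N_f(11/3-\tr q_k^2/6)$. Kinetic mixings
between different sites are counted as ${\cal O}(p^4)$, like $z_3$ in the usual HLS.
With $C=N_f/[2(4\pi)^2]$ and renormalization point $\cM$, the RGEs are
\begin{align}
\cM\frac{dW_{ij}}{d\cM}&=C\Big[\cM^2\big(4\,\tr q_iq_j+2r_{ij}W_{ij}\big)
+12\sum_kg_k^2\,(t_kW^{-1}t_k)_{ij}\Big]\ ,\label{rgeW}\\
\cM\frac{dg_k^2}{d\cM}&=-\frac C6\left(88-4\,\tr q_k^2\right)g_k^4\ .\label{rgeg}
\end{align}
They apply for $\cM$ above the meson masses.

Two checks are available. For $K=1$, $q_1$ has the eigenvalues $a/2$ and $1/2$, and
with $F_\sigma^2=aF_\pi^2$ one obtains
\begin{gather*}
\cM\frac{dF_\pi^2}{d\cM}=C\big[2(2-a)\cM^2+3a^2g^2F_\pi^2\big]\ ,\qquad
\cM\frac{dF_\sigma^2}{d\cM}=C\big[(1+a^2)\cM^2+3g^2F_\sigma^2\big]\ ,\\
\cM\frac{dg^2}{d\cM}=-C\,\frac{87-a^2}{6}\,g^4\ .
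\end{gather*}
These are equivalent to the RGEs of Ref.~\cite{Harada}. For an open moose,
$\tr q_k^2=1/2$ and each link obeys
\begin{equation}
\cM\frac{dc_{ij}}{d\cM}=C\left[\cM^2+3(g_i^2+g_j^2)c_{ij}\right].
\label{chain}
\end{equation}
For $K=2$ this reproduces Eqs.~(4.10), (5.5) and (5.6) of Ref.~\cite{HS:GHLS},
where the links are called $aF^2/2$ and $cF^2/4$ and $g_k^2$ is called $2g^2$.

\subsection{Wilsonian Matching}
\label{ssec:WM}

Let $\cD$ be the set of hidden sites with $g_k\neq0$, and $W_\cD$ the corresponding
submatrix of $W$. At the other hidden sites the transverse gauge field is frozen.
Eliminating the fields in $\cD$ for transverse sources, I find the bare correlators to satisfy
\begin{equation}
G_A-G_V=\frac{4H(Q^2)}{Q^2}\ ,\qquad
H(Q^2)=c_{\rm LR}+\sum_{k,l\in\cD}c_{{\rm L}k}
\left[(W_\cD+Q^2g^{-2})^{-1}\right]_{kl}c_{l{\rm R}}\ ,
\label{H}
\end{equation}
where $g^{-2}={\rm diag}(g_k^{-2})$. If no $g_k$ vanishes, $4H(0)=4/r_{\rm LR}=F_\pi^2$.

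In the basis of mass eigenstates each meson gives a pole of positive residue. Thus
\begin{equation}
-\frac{dG_{V,A}}{dQ^2}=\int\frac{d\rho_{V,A}(s)}{(s+Q^2)^2}\ ,\qquad
d\rho_V\ge0\ ,\quad d\rho_A\geq F_\pi^2\,\delta(s)\,ds\ ,
\label{spec}
\end{equation}
and $\rho_V$ vanishes below $M_\rho^2$, the lowest bare vector mass squared.
Equation~(\ref{spec}) holds for any signs of the $c_{ij}$ and for any ghost-free
kinetic mixing. It also allows an infinite tower or a continuum. For a
Lorentz-violating bare Lagrangian it holds at zero three-momentum, with $F_\pi^2$ the
coefficient of the spatial pion kinetic term.

The matching is made on a window $\Lambda^2\le Q^2\le b\Lambda^2$ with fixed $b>1$. Define
\begin{equation}
D=-\Lambda^2G_V'(\Lambda^2)\ ,\qquad
\epsilon=\Lambda^2\max_{\rm window}\big|G_A'(Q^2)-G_V'(Q^2)\big|\ .
\end{equation}
The operator product expansion gives $D\simeq1/(8\pi^2)$ and, with factorization,
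$\epsilon\simeq(32\pi/3)\alpha_s\langle\bar qq\rangle^2_{T,\mu}/\Lambda^6$~\cite{HY:PRep}.
Through these quantities the bare parameters acquire their intrinsic dependence on
the temperature $T$ and the chemical potential $\mu$. I use only that $D$ has a
finite non-zero limit and $\epsilon\to0$ at the critical point.

The remaining premise of the VM is that the bare $F_\pi$ does not vanish there.
For $K=1$ it follows from the matching itself~\cite{Harada}. For an open moose it follows
from Eq.~(\ref{chain}): the links stay positive down to $\cM$ only if
$F_\pi^2(\Lambda)\ge2C(\Lambda^2-\cM^2)/(K+1)$. In general it is needed for the
loop expansion to exist, and I assume it as in Ref.~\cite{HMO}.

\section{Dropping Mass from Intrinsic Thermal and/or Density Effects}
\label{sec:bound}

In this section I bound $M_\rho$ using only Eq.~(\ref{spec}). Qualitative relations between
the spectrum and the condensates were obtained from such representations in
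Ref.~\cite{KdR}. The tool here is the classical Chebyshev--Markov rational
function~\cite{Achieser}.

Set $\Lambda=1$, $m=\min(M_\rho,1)$ and $d\nu_{V,A}=d\rho_{V,A}/(s+1)^2$. Then $\nu_V$
has total weight $D$, and $\nu_A$ has weight at least $F_\pi^2$ at $s=0$.
For $1\le Q^2\le b$,
\begin{equation}
\left|\int d(\nu_A-\nu_V)\,\frac{s+1}{s+Q^2}\right|\le\epsilon\ ,
\label{data}
\end{equation}
because the integral is minus the average of $G_A'-G_V'$ over $[1,Q^2]$.
I will combine these kernels into a function that is large at $s=0$ and at most one
on the support of $\nu_V$.

Fix an integer $n\geq1$. Let $w_0<w_1<\dots<w_n$ be equally spaced, with spacing $d$,
from $w_0=\sqrt{m^2+1}$ to $w_n=\sqrt{m^2+b}$. The points $s_k=w_k^2-m^2$ lie in the
window, and $s_0=1$. With $w=\sqrt{m^2-s}$, put
\begin{equation}
B(w)=\prod_{k=1}^n\frac{w_k+w}{w_k-w}\ ,\qquad u(s)=\frac{B+B^{-1}+2}{4}\ .
\end{equation}
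Since $B(-w)=1/B(w)$, the function $u$ is rational in $s$. It has simple poles at
$s=-s_1,\dots,-s_n$, and $u(\infty)$ is $0$ or $1$. For $s\ge m^2$ one has $|B|=1$ and
hence $0\le u\le1$. For $0\le s\le m^2$ one has $B\geq1$ and hence $u\ge1$. Moreover,
\begin{equation}
u(0)=\cosh^2\Big(\sum_{k=1}^n{\rm artanh}\frac m{w_k}\Big)
\ge\cosh^2\frac{nm}{\sqrt{b+1}}\ .
\label{u0}
\end{equation}

Now expand $u(s)=\sum_{k=0}^n\beta_k(s+1)/(s+s_k)$. For $k\ge1$, the residue of $u$ at
$-s_k$ is $w_k^2\prod_{l\neq k}(w_l+w_k)/(w_l-w_k)$, with $1\le l\le n$.
Also $s_k-1=w_k^2-w_0^2\ge kd\,w_k$. Therefore
\begin{equation}
|\beta_k|\le\frac12\,\frac{(2w_n/d)^n}{k!\,(n-k)!}\qquad(k\ge1)\ .
\end{equation}
The value at infinity gives $|\beta_0|\le1+\sum_{k\ge1}|\beta_k|$. Since
$(2w_n/d)^n/n!\ge1$, it follows that
\begin{equation}
\sum_{k=0}^n|\beta_k|\le\frac{(4w_n/d)^n}{n!}
\le\left(\frac{4e\,w_n}{w_n-w_0}\right)^n\le\Gamma^n\ ,\qquad
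\Gamma\equiv8e\,\frac{b+1}{b-1}\ .
\end{equation}
Here I used $n!\ge(n/e)^n$, $w_n-w_0\ge(b-1)/(2w_n)$ and $w_n^2\le b+1$.
Positivity and Eq.~(\ref{data}) now give
\[
F_\pi^2\,u(0)\le\int u\,d\nu_A\le\int u\,d\nu_V+\epsilon\,\Gamma^n\le D+\epsilon\,\Gamma^n\ .
\]
Restoring $\Lambda$, I conclude that \emph{any correlators of the form (\ref{spec})
obey, for every integer $n\ge1$,}
\begin{equation}
\frac{F_\pi^2}{\Lambda^2}\,\cosh^2\!\left(\frac{n\,m}{\sqrt{b+1}\,\Lambda}\right)
\le D+\epsilon\,\Gamma^n\ ,\qquad m=\min(M_\rho,\Lambda)\ .
\label{main}
\end{equation}

For $0<\epsilon\le D/\Gamma$, choose $n$ as the integer part of
$\ln(D/\epsilon)/\ln\Gamma$. The right-hand side is then at most $2D$, and
$n\ge\ln(D/\epsilon)/(2\ln\Gamma)$. Hence
\begin{equation}
\min(M_\rho,\Lambda)\le\frac{2\sqrt{b+1}\,\ln\Gamma}{\ln(D/\epsilon)}\;\Lambda\;
{\rm arccosh}\frac{\sqrt{2D}\,\Lambda}{F_\pi}\ .
\label{log}
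\end{equation}
Nothing in this bound depends on the number of mesons. Thus \emph{if the bare $F_\pi$
stays non-zero, the bare $\rho$ mass vanishes at the critical point at least as fast as
$\Lambda/\ln(1/\epsilon)$, for any finite or infinite tower.}

The same choice of $n$ shows what happens without the premise on $F_\pi$.
From $\cosh^2x\ge e^{2x}/4$,
\begin{equation}
F_\pi^2\le8D\Lambda^2\left(\frac{\Gamma\epsilon}{D}\right)^{p}\ ,\qquad
p=\frac{2m}{\sqrt{b+1}\,\Lambda\ln\Gamma}\ .
\label{power}
\end{equation}
The $\rho$ can stay massive only if the \emph{bare} decay constant vanishes at least as a
power of the condensate.

Let me show that the logarithm cannot be improved. Take an open moose whose two
end links equal $c$, whose $K-1$ inner links equal $Kc$, and with $g_k^2=\Lambda^2/(4Kc)$.
Then $r_{\rm LR}\le3/c$, so $4c/3\le F_\pi^2\le2c$. The total weight of $\rho_V$ is $2c$, so
$D\le2c/\Lambda^2$. The squared masses $M_n^2$ are the eigenvalues of $g_k^2W_\cD$.
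They are at most $\Lambda^2$, because the absolute row sums of $W_\cD$ are at most $4Kc$.
The diagonal entry $(W_\cD^{-1})_{kk}$ is the resistance from $k$ to the two grounded ends,
which is at most $r_{\rm LR}/4$. Hence $\sum_nM_n^{-2}\le3K^2/\Lambda^2$.

For a chain, the corner entry of the inverse matrix in Eq.~(\ref{H}) is a constant
divided by the determinant. This gives the product formula (cf.\ Ref.~\cite{CKT})
\begin{equation}
G_A-G_V=\frac{F_\pi^2}{Q^2}\prod_{n=1}^K\frac{M_n^2}{M_n^2+Q^2}\ .
\label{prod}
\end{equation}
It follows that
\begin{equation}
\epsilon\le(K+1)\,2^{-K}\frac{F_\pi^2}{\Lambda^2}\ ,\qquad M_\rho\ge\frac{\Lambda}{\sqrt3\,K}\ .
\end{equation}
As $K\to\infty$ at fixed $c$, $\epsilon\to0$ while $M_\rho\ln(1/\epsilon)$ stays bounded away from zero.
\emph{The rate in Eq.~(\ref{log}) is optimal among bounds independent of $K$.}

\section{Vector Manifestation Conditions}
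\label{sec:cond}

In this section I determine the bare parameters at the critical point for any finite $K$.
I take $c_{ij}(\Lambda)\ge0$ for all pairs except $({\rm L},{\rm R})$, whose coupling may have
either sign. This class contains the usual HLS with any $a>0$ and every open moose.
Other signs are discussed below.

The matching scale is a matter of choice, so the equality $G_A=G_V$ must survive a change
of it. This requirement was also imposed in Refs.~\cite{HS:GHLS,HMO}. I will need the
equality of the leading-order correlators, up to a constant contact term, only at $\Lambda$ and at one
lower scale $\cM_1$.

Suppose that $G_A-G_V$ is constant on an interval of $Q^2$. The function $H$ is rational
and tends to $c_{\rm LR}$ at infinity. It must therefore vanish identically, and
$c_{\rm LR}=0$. In particular, all the couplings are non-negative at $\Lambda$.

I use the following elementary fact. Let $c_{ij}\geq0$, and let $W_U$ be the submatrix of $W$
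on a proper subset $U$ of the sites. It is positive definite with non-positive
off-diagonal entries. Its inverse is then given by the convergent expansion around its
diagonal part, which is a sum over paths with positive weights. Hence
\begin{equation}
(W_U^{-1})_{ij}\ge0\ ,\quad\mbox{with equality iff no path inside $U$ joins $i$ to $j$.}
\label{path}
\end{equation}
If $U$ omits only the site $k$, then $(W_U^{-1})_{ij}=\langle e_{ik},e_{jk}\rangle$. This number
is thus non-negative, and it vanishes exactly when $k$ separates $i$ from $j$.

Next, insert Eq.~(\ref{t}) into Eq.~(\ref{rgeW}) for $i\neq j$. The identity
$\sum_lc_{il}e_{il}=We_i$ gives $(t_iW^{-1}t_i)_{ij}=-c_{ij}/4$, and likewise for $t_j$.
In terms of $\tau=\ln(\Lambda/\cM)$,
\begin{align}
\frac{dc_{ij}}{d\tau}&=C\left[S_{ij}-\left(2\cM^2r_{ij}+3g_i^2+3g_j^2\right)c_{ij}\right],
\label{flow}\\
S_{ij}&=\cM^2\sum_{l,m}c_{il}c_{jm}\langle e_{il},e_{jm}\rangle^2
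+3\sum_{k\neq i,j}g_k^2\,c_{ik}c_{jk}\langle e_{ik},e_{jk}\rangle\ .
\label{S}
\end{align}
For non-negative couplings every term of $S_{ij}$ is non-negative. The smooth flow
therefore never points outward on a face $c_{ij}=0$, and the couplings stay non-negative.
Integrating Eq.~(\ref{flow}) as a linear equation with source $S_{ij}$ shows more.
If $c_{ij}=0$ at $\cM_1$, then $c_{ij}=0$ and $S_{ij}=0$ on the whole range
$\cM_1\le\cM\le\Lambda$. In particular, no link is lost along the flow.

Now let $i$ and $j$ be unlinked at $\cM_1$, and let both be linked to $k$. The term $l=m=k$
in Eq.~(\ref{S}) must vanish, so $\langle e_{ik},e_{jk}\rangle=0$. Thus at $\cM_1$,
\begin{equation}
\mbox{any common neighbor of two unlinked sites separates them.}
\label{block}
\end{equation}

Take a shortest path ${\rm L}=i_0,i_1,\dots,i_N={\rm R}$ at $\cM_1$. For an interior site $i_n$,
the neighbors $i_{n-1}$ and $i_{n+1}$ are unlinked, so by (\ref{block}) $i_n$ separates them.
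These neighbors are joined to L and to R, respectively, by paths that avoid $i_n$.
Hence every interior site of the path separates L from R.

On the other hand, $H(0)=0$ at $\cM_1$. By Eqs.~(\ref{H}) and (\ref{path}), L and R are unlinked,
and no path between them has all its interior sites in $\cD$. Some interior site $z$
of the shortest path therefore has $g_z=0$. The set $\cD$ is the same at $\Lambda$ by
Eq.~(\ref{rgeg}), and every link present at $\Lambda$ is present at $\cM_1$.
So at $\Lambda$ one has the \emph{VM conditions}:
\begin{equation}
g_z=0\ \mbox{ for a hidden site $z$ that separates L from R.}
\label{VM}
\end{equation}
At $\cM_1$ this argument used only the residue $H(0)$ of the massless pole, which
${\cal O}(p^4)$ terms do not change.

Conversely, assume (\ref{VM}). The sites other than $z$ split into two sides
$U_{\rm L}\ni{\rm L}$ and $U_{\rm R}\ni{\rm R}$ with no link between them, so $H\equiv0$.
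With $z$ omitted, $W$ is block diagonal. Then $\langle e_{il},e_{jm}\rangle=0$ for links on
opposite sides, and $S_{ij}=0$ for $i\in U_{\rm L}$, $j\in U_{\rm R}$. The splitting and
$g_z=0$ are thus preserved by the RGEs. Altogether,
\emph{the two correlators agree at $\Lambda$ and at one lower scale if and only if the VM conditions
(\ref{VM}) hold, and in that case they agree at all scales.}

The converse holds for any signs of the couplings, and necessity holds for generic signs.
To see this, fix the set of links, with $c_{\rm LR}=0$, and the set $\cD$, such that (\ref{VM}) fails.
The Taylor coefficients of $H(0)$ in $\tau$ are rational functions of the bare parameters.
One of them is not identically zero, since $H(0)>0$ for $\tau>0$ when the links are positive.
Equality over a range of scales is therefore confined to a proper algebraic subset
of these parameters.

Let me turn to the spectrum. The separating sites occur in a fixed order between L and R, and
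parity reverses this order. There are thus two minimal ways to satisfy (\ref{VM}).
\begin{itemize}
\item[(I)] The site $z$ is fixed by parity. One vector multiplet becomes massless.
Its longitudinal part has $F_\sigma^2=2/r_{{\rm L}z}=F_\pi^2$ and is the partner of the pion.
All the other mesons stay massive. Those that couple to the currents form degenerate
vector--axial-vector pairs, because the components of L and R are mirror images.
\item[(II)] Parity exchanges $z$ with another site. One vector and one axial-vector multiplet
become massless.
\end{itemize}
For $K=1$ only (I) is possible, and Eq.~(\ref{K1}) turns (\ref{VM}) into $(g,a)=(0,1)$.
For the theory with $\rho$ and $A_1$, parity exchanges the two hidden sites and only (II)
is possible. One then obtains the chain with $g=0$ found in Refs.~\cite{HS:GHLS,HMO}.

The first new case is the chain with $K=3$, links $(c,c',c',c)$ and $g_1=g_3$. For $g_2\to0$,
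\begin{equation}
M_\rho^2\simeq g_2^2F_\pi^2\to0\ ,\qquad
M_{\rho'}^2\to M_{A_1}^2=g_1^2(c+c')\ ,\qquad F_\pi^2=\frac{2cc'}{c+c'}\ .
\end{equation}
Here $M_\rho^2\propto\epsilon$ by Eq.~(\ref{prod}). Thus \emph{the $A_1$ can stay massive, with the
$\rho'$ as its chiral partner.} The massless $A_1$ of Refs.~\cite{HS:GHLS,HMO} is forced only because
their theory has no site fixed by parity.

\section{Vector Manifestation in Hot Matter}
\label{sec:T}

In this section I include the hadronic loops, first at the critical point and then near it.

Assume (\ref{VM}) and fix $\xi_z=1$. Since $g_z=0$, one can set $V_z=0$. The action is then
a sum of two parts, which contain only the fields of $U_{\rm L}$ and of $U_{\rm R}$, respectively.
It is invariant under the global transformation
\begin{equation}
\xi_i\to h\,\xi_i\,h^\dagger\ ,\quad V_i\to h\,V_i\,h^\dagger\qquad
(i\in U_{\rm L}\mbox{ only})\ ,
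\label{enh}
\end{equation}
and under its counterpart for $U_{\rm R}$. This is the enhanced symmetry that Georgi found in the
vector limit of the $K=1$ theory~\cite{Georgi}. It was noted for $K=2$ in Ref.~\cite{HS:GHLS}.

At higher orders I require the bare Lagrangian to respect it, which generalizes the condition
$z_1=z_2$ of Ref.~\cite{Harada}. Terms with any number of derivatives and terms that violate
Lorentz invariance are allowed. Regularizing the two sides separately preserves the symmetry, so
loops generate no term that breaks it.

The transformation (\ref{enh}) leaves the point $\xi_i=1$ fixed, and hence leaves the thermal
state built on that point invariant. It rotates $J_{\rm L}$ as an adjoint and does not act on $J_{\rm R}$. Therefore
\begin{equation}
\langle J^a_{{\rm L}\mu}(x)\,J^b_{{\rm R}\nu}(y)\rangle_T=0\ .
\end{equation}
This mixed correlator is what distinguishes $G_V$ from $G_A$. Thus \emph{the VM conditions are protected, and
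$G_V^{\mu\nu}=G_A^{\mu\nu}$ at all frequencies and momenta, to all orders in the loop expansion
at any temperature.}

Now let $g_z$ be small but non-zero. The $\rho$ field is $V_z/g_z$ in case (I), and the
normalized parity-even combination of the two light fields in case (II). As in
Refs.~\cite{HS:VMT,HS:VD}, I keep the self-energy to order $g_z^2$. Unlike those works,
I make no expansion in the other couplings. At zero three-momentum and small Euclidean
frequency $y$, the propagator is
\begin{equation}
\Delta(y)=\frac1{y^2+g_z^2\left[N_fT^2/9+\Pi(y)\right]}\ .
\label{prop}
\end{equation}
The term $N_fT^2/9$ is the hard thermal loop of the light gauge bosons~\cite{Weldon}. The function $\Pi$ is the
exact response of all the other fields to a background $\rho$ field at $g_z=0$, including the
tree-level mass term. Its Lehmann representation is
\begin{equation}
\Pi(y)=\Pi_0+\int d\sigma(s)\,\frac{y^2}{s+y^2}\ ,\qquad d\sigma\ge0\ ,
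\end{equation}
and stability of the medium requires $\Pi_0\ge0$.

As a check, take $K=1$ at one loop. The tadpole (\ref{Ric}) and the plasma frequency of the scalars give
$\Pi_0=F_\sigma^2+N_fT^2(-\frac1{12}+\frac1{18})\,\tr q_1^2$, with $\tr q_1^2=(1+a^2)/4$.
The pole of Eq.~(\ref{prop}) is then at $m_\rho^2=M_\rho^2+g^2N_f(15-a^2)T^2/144$, as in Ref.~\cite{Harada}.

Beyond one loop the $\rho$ may be strongly damped, so I bound its spectral weight instead of
locating a pole. As a function of $y^2$, $1/\Delta$ is positive on the positive axis and maps the
upper half-plane into itself. The reciprocal of such a function has a Stieltjes
representation~\cite{SSV},
\[
\Delta(y)=\int\frac{d\omega(s)}{s+y^2}\ ,\qquad d\omega\ge0\ ,
\]
and the total weight is at most one because $y^2\Delta\le1$. Fix a frequency $y_0>0$, for example
$2\pi T$, and define
\begin{equation}
m_*^2=g_z^2\left[N_fT^2/9+\Pi(y_0)\right].
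\end{equation}
Take $y=xm_*\le y_0$. Since $\Pi$ increases with $y$, one has $y^2\Delta(y)\ge x^2/(x^2+1)$.
If $\Omega$ is the weight in $s\le y^2$, one also has $y^2\Delta(y)\le\Omega+(1-\Omega)/2$. Hence
\begin{equation}
\int_{s\le x^2m_*^2}d\omega(s)\ \ge\ \frac{x^2-1}{x^2+1}\ .
\label{weight}
\end{equation}
The number $\Pi(y_0)$ is a Euclidean correlator at a fixed non-zero frequency, and I assume that it
stays finite at $T_c$. Then $m_*=O(g_z)$. Thus, \emph{at order $g_z^2$ in the self-energy and to all orders in the other
interactions, the spectral weight of the $\rho$ collapses to frequencies of order $g_z$ as $T\to T_c$,
whatever its width.}

\section{Vector Manifestation in Dense Matter}
\label{sec:mu}

In this section I add a quasiquark $\psi$. As in Ref.~\cite{HKR}, its mass is assumed to vanish at the
critical chemical potential. Let $\psi$ transform under the gauge group at $z$, and let $\psi_\pm$ be its
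chiral components. With $\xi_z=1$, its Lagrangian at the critical point is
\begin{equation}
{\cal L}_Q=\bar\psi\left[i\gamma^\nu(\partial_\nu-iV_{z\nu})+\mu\gamma^0\right]\psi
+\sum_\pm\sum_{i\neq z}\kappa_i^\pm\,\bar\psi_\pm\gamma^\nu(A_i-A_z)_\nu\,\psi_\pm\ .
\end{equation}

The quasiquark does not enter the bare correlators, so section~\ref{sec:bound} applies unchanged.
Its massless loop is an ordinary vacuum polarization, whose divergence has the form of a gauge kinetic
term. It leaves Eq.~(\ref{rgeW}) intact and adds a term proportional to $g_k^4$ to Eq.~(\ref{rgeg}).
The argument of section~\ref{sec:cond} used only Eq.~(\ref{rgeW}) and the invariance of the set $\cD$,
so the conditions (\ref{VM}) are again necessary.

Suppose in addition that one chirality couples only to $U_{\rm L}$ and the other only to $U_{\rm R}$.
The symmetry (\ref{enh}) then extends to the full theory, with $h$ acting on the first chirality.
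It commutes with baryon number, so the arguments of section~\ref{sec:T} hold at $\mu\neq0$, with
$\Pi$ now containing the Fermi sea. Hence, \emph{in a medium that does not break this symmetry
spontaneously, $G_V=G_A$ to all orders and the bound (\ref{weight}) holds along the whole critical line in the
$(T,\mu)$ plane.}

Some condition on the quasiquark couplings is indispensable. For $K=1$, they are the constants $\kappa$ and $\lambda$
of Ref.~\cite{Harada}, and the condition above reads $\kappa^2=\lambda^2$. At $(g,a)=(0,1)$ the
quasiquark loop contributes to the transverse part of $G_A-G_V$ a term equal to $\lambda^2-\kappa^2$ times the
free correlator. This term is not a polynomial, and the meson loops cancel in the difference, so it
must vanish by itself. Thus $\kappa^2=\lambda^2$ is also necessary. It is satisfied by the values
$\kappa=\lambda=1$ anticipated in Ref.~\cite{HKR}.

\section{Summary and Discussions}
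\label{sec:SD}

I have extended the formulation of the VM from one or two spin-one multiplets to an arbitrary tower.
The inequality (\ref{main}) shows that no tower can keep the bare $\rho$ massive when the correlators
merge at non-zero bare $F_\pi$, and it gives the optimal rate at which the mass must drop.
The RGEs (\ref{rgeW}) and (\ref{rgeg}) reduce the requirement of chiral restoration to the conditions
(\ref{VM}), which contain the known cases $K=1$ and $K=2$. An enhanced symmetry protects these conditions to
all orders in hot and/or dense matter.

Two predictions of the truncated theories turn out not to be general. The $A_1$ need not become light,
and in a long tower the $\rho$ mass may fall only logarithmically with the condensate.
The masslessness of the $\rho$ at the critical point survives.

The results have different ranges of validity. Equations~(\ref{main}) and (\ref{power}) need only spectral
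positivity. The necessity of (\ref{VM}) rests on the one-loop RGEs without scalar mesons. It is complete for
non-negative links, whereas for negative links I have not excluded accidental solutions on a set of measure
zero. Equation~(\ref{weight}) is derived at leading order in $g_z$.

Finally, Eq.~(\ref{power}) identifies the only way to avoid the dropping mass. The bare pion decay constant
must itself vanish at least as a power of the condensate, as it can when a scalar partner of the pion
becomes light. Which alternative QCD chooses is not decided by the present analysis.

\end{document}
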